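\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Maximal Haagerup subalgebras in property (T) factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every diffuse separable tracial von Neumann algebra with the Haagerup property is maximal Haagerup in some II$_1$ factor with property (T), and that every separable II$_1$ factor is a maximal von Neumann subalgebra of a factor with property (T). More generally, given any diffuse separable tracial algebra $N$ and a masa $C\subset N$, we construct a property (T) factor $M\supset N$ in which every subalgebra containing $C$ is a direct sum of corners of $M$ and a subalgebra of a corner of $N$. The construction uses triangle presentations whose coefficients are unitaries of $N$.
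\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A von Neumann subalgebra $N$ of a finite von Neumann algebra $M$ is \textit{maximal Haagerup} if it is maximal among the subalgebras with the Haagerup property. It is \textit{maximal} if it is maximal among all proper von Neumann subalgebras.

Maximal Haagerup subalgebras were introduced by Jiang and Skalski \cite{js}, in analogy with the maximal amenable subalgebras studied by Popa \cite{popa_injective}. Jiang \cite{jiang} proved that $L(SL_2(\Z))$ is maximal Haagerup in $L(\Z^2\rtimes SL_2(\Z))$. His work is motivated by the question of what such subalgebras can look like, in particular when the ambient algebra has property (T).

The examples in \cite{js,jiang} are built from subgroups, group actions and equivalence relations. So are the maximal subalgebras of infinite index in \cite{suzuki,js,jiang_max,cdk}, which answer questions of Ge \cite{ge}. Chifan, Das and Khan \cite{cdk} asked whether a property (T) factor can have a hyperfinite maximal subfactor. For an arbitrary separable tracial algebra, Chifan, Drimbe and Ioana \cite{cdi} constructed an embedding into a property (T) factor. Their embedding passes through an infinite tensor power, so it has many intermediate subalgebras.

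In this paper we determine which algebras occur as maximal Haagerup subalgebras of property (T) factors.

\begin{theorem}[Corollary \ref{cor: haagerup}]\label{thm: A}
A separable tracial von Neumann algebra is isomorphic to a maximal Haagerup subalgebra of a II$_1$ factor with property (T) if and only if it is diffuse and has the Haagerup property.
\end{theorem}

Thus even a masa can be maximal Haagerup in a property (T) factor. For factors, no approximation property is needed and the conclusion is stronger.

\begin{theorem}[Corollary \ref{cor: maximal}]\label{thm: B}
Every separable II$_1$ factor is a maximal von Neumann subalgebra, of infinite index, in a II$_1$ factor with property (T).
\end{theorem}

The hyperfinite case is the question from \cite{cdk}. Both results are consequences of Theorem \ref{thm: main}, which applies to any diffuse separable tracial $N$ and describes all subalgebras of the ambient factor that contain a given masa $C$ of $N$.

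Here is the idea of the proof. In group theory one makes a subgroup maximal by imposing small cancellation relations, as in Olshanskii's constructions \cite{olshanskii}. We adjoin unitaries to $N$ and impose relations
\begin{equation}\label{eq: relation}
\alpha_1a_1\alpha_2a_2\alpha_3a_3=1,
\end{equation}
where the $\alpha_i$ are words in $N$ and the new unitaries, and $a_i\in\cU(C)$. Each triple of words receives infinitely many such relations. Along them, the numbers $\tau(y_1a_1y_2a_2y_3a_3)$ converge, and the limit sees only the Fourier coefficient of $y_i$ at $\alpha_i$. Taking $y_1,y_2$ in an intermediate subalgebra $P$ and $y_3$ orthogonal to $P$, we find that $P$ contains a corner of $\alpha_3$.

The main difficulty is to find a trace compatible with the relations. The algebra $N$ need not come from a group, and we control the traces of short products of coefficients only. We show that products of length at most four suffice, if the relations are cut into triangles which fit together as in a building of type $\widetilde A_2$. This gives a version over $N$ of the triangle presentations of Cartwright, Mantero, Steger and Zappa \cite{cmsz}. (A different noncommutative use of these presentations appears in \cite{vv}.) The same geometry gives property (T), by the spectral criterion of \cite{bs,zuk}.

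Our ambient factor depends on $N$. The method does not decide whether a given factor, such as $L(\Gamma)$ for a hyperbolic group $\Gamma$ with property (T), has an amenable maximal Haagerup subalgebra.\\

\paragraph*{\textbf{Organization of the paper:}} Section \ref{section: preliminaries} contains background and two lemmas on unitaries. In Section \ref{section: presentations}, we construct the trace associated with a triangle presentation (Theorem \ref{thm: trace}) and show how to add one relation \eqref{eq: relation} (Proposition \ref{prop: attach}). The main theorem and its corollaries are proved in Section \ref{section: main}. The appendix contains a combinatorial step of the proof of Proposition \ref{prop: attach}.\\

\paragraph*{\textbf{Notations:}}
\begin{itemize}
\item Separable means having separable predual. Inclusions are unital and trace preserving, $E_B$ is the trace preserving conditional expectation onto $B$, and $\langle x,y\rangle=\tau(y^*x)$.
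\item $(N,\tau)$ is a diffuse separable tracial von Neumann algebra, and $C=L^\infty(T)$ is a masa of $N$, where $T=[0,1]$.
\item A vector $\xi$ in an $N$-bimodule is \emph{coarse} if $\langle n\xi n',\xi\rangle=\tau(n)\tau(n')$ for all $n,n'\in N$. For such $\xi$ and any vector $y$, we define $y[\xi]\in L^2(T^2)$ by
\[\langle y[\xi],c\otimes c'\rangle=\langle y,c\xi c'\rangle\qquad(c,c'\in C).\]
We regard $y[\xi]$ as the kernel of a Hilbert--Schmidt operator on $L^2(T)$. Products and traces of kernels are taken in this sense.
\end{itemize}

\section{Preliminaries}\label{section: preliminaries}

\subsection{Haagerup property and property (T)}\label{subsection: T}
We use the following facts.

(1) The Haagerup property passes to corners, finite direct sums and matrix amplifications \cite{jolissaint}. A II$_1$ factor with property (T) does not have the Haagerup property \cite{cj}. Hence none of its nonzero corners has it.

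(2) A II$_1$ factor generated by a property (T) group of unitaries has property (T); see the proof of \cite[Theorem 2]{cj}, and \cite[Section 2.2]{cdi}.

(3) Consider a finite group presentation with relators of length three. Its link is the graph on the generators and their inverses which has an edge between $s^{-1}$ and $t$ for each pair $st$ of cyclically consecutive letters of a relator. If the link is connected and the least positive eigenvalue of its normalized Laplacian exceeds $1/2$, then the group has property (T) \cite{zuk}; see also \cite{bs}.

\subsection{Orthonormal unitaries}
He, Tang and Zhang \cite{htz} used a Lyapunov convexity theorem to construct orthonormal bases of unitaries. We need a variant with finite linear combinations.

\begin{lemma}\label{lem: unitaries}
Let $V\subset N$ be a finite dimensional subspace, and let $0\neq z=z^*\in N$ be orthogonal to $V$. There are unitaries $h_1,\dots,h_n\in N$ such that $h_1,h_1^*,\dots,h_n,h_n^*$ are orthonormal, are orthogonal to $V$, and have $z$ in their linear span.
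\end{lemma}
\begin{proof}
Assume $\|z\|_2=1$, and work in a masa $B$ containing $z$. Choose an even $n$ such that $c=z/\sqrt{2n}$ has norm at most $1/4$, and put $d=(1/2-c^2)^{1/2}$. For $\delta,\eta\in\{\pm1\}^n$ with $\sum_j\delta_j=0$, consider the unitaries
\[h_j=c+\delta_jd+i\eta_j\big(1-(c+\delta_jd)^2\big)^{1/2}.\]
They satisfy $\sum_j(h_j+h_j^*)=\sqrt{2n}\,z$. Averaging over $(\delta,\eta)$ gives
\[\mathbb E\,h_j=c,\qquad \mathbb E\,h_j^2=0,\qquad \mathbb E\,h_jh_k=\mathbb E\,h_jh_k^*=\frac{z^2-1}{2(n-1)}\quad(j\neq k).\]
So the required inner products are correct on average. As $B$ is diffuse, Lyapunov's theorem gives a partition of unity $(p_{\delta,\eta})$ in $B$ such that $\tau(p_{\delta,\eta}b)$ is independent of $(\delta,\eta)$ for all $b$ in any prescribed finite set. Patch the unitaries along such a partition.
\end{proof}

\subsection{Generic unitaries in a masa}

\begin{lemma}\label{lem: generic}
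Let $F\subset N$ be finite, $K\geq1$ and $\epsilon>0$. There is $a\in\cU(C)$ such that
\begin{enumerate}
\item $\tau(a^{k_1}f_1\cdots a^{k_r}f_r)=0$ whenever $r\leq K$, $|k_i|\leq K$, $f_i\in F$ and $\sum_ik_i\neq0$;
\item $|\tau(a^{-k}fa^kf')-\tau(E_C(f)E_C(f'))|<\epsilon$ for $1\leq k\leq K$ and $f,f'\in F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m$ be the number of equations in (1). Following Hobby and Rice \cite{hr}, for $\zeta$ in the unit sphere of $\C^{m+1}$, cut $T$ into consecutive intervals of lengths $|\zeta_j|^2$ and let $c_\zeta\in\cU(C)$ equal $\zeta_j/|\zeta_j|$ on the $j$th one. The map $\zeta\mapsto c_\zeta$ is $\|\cdot\|_2$-continuous, and $c_{\lambda\zeta}=\lambda c_\zeta$ for $|\lambda|=1$.

Let $b=\sum_i\omega_ip_i$, where $(p_i)$ is a dyadic partition of $T$ and the $\omega_i$ are independent uniform phases. For $f,f'\in N$ and $k\neq0$, the random variable $\tau(b^{-k}fb^kf')$ has mean $\sum_i\tau(p_ifp_if')$ and variance
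\[\sum_{i\neq j}|\tau(p_ifp_jf')|^2\leq\|f\|_2^2\,\|f'\|^2\max_i\tau(p_i).\]
Since $C$ is a masa, it converges in probability to $\tau(E_C(f)E_C(f'))$ as the partition is refined. The elements $c_\zeta^{-k}fc_\zeta^k$, with $f\in F$ and $1\leq k\leq K$, form a $\|\cdot\|_2$-compact set. We can therefore fix $b$ so that (2) holds for $a=bc_\zeta$ and every $\zeta$.

The left hand sides in (1) now define a continuous map $S^{2m+1}\to\C^m$, whose coordinates are homogeneous of nonzero degrees under the circle action. Let $p$ be a prime dividing none of these degrees. If the map had no zero, normalizing it would give an equivariant map $S^{2m+1}\to S^{2m-1}$ between free $\Z/p\Z$-spheres. This is impossible by the Borsuk--Ulam theorem \cite{dold}.
\end{proof}

\section{Triangle presentations over a von Neumann algebra}\label{section: presentations}

A \emph{presentation} $X$ consists of a countable set $E$ of generators, a countable group $U\subset\cU(N)$ with $U''=N$, and a countable family of \emph{triangles}. A triangle is a formal cyclic expression
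\[x_rf\,x_sg\,x_th\qquad(r,s,t\in E,\ f,g,h\in U),\]
which we identify with its formal adjoint. We call $X$ \emph{finite} if it has finitely many generators and triangles. An inclusion of presentations is an inclusion of all three pieces of data.

The elements of $E$ are the positive \emph{letters}, and their formal inverses are the negative letters. A \emph{word} is an elementary tensor $f_0x_{s_1}f_1\cdots x_{s_k}f_k$, with letters $s_i$ and \emph{labels} $f_i\in N_X:=\operatorname{span}U$. Its \emph{type} is its sequence of signs. Its \emph{shape} is $(m,n)$ if it has $m$ positive and $n$ negative letters. The words span a tensor algebra $\cW=\bigoplus_\varepsilon\cW_\varepsilon$, graded by type, with involution $x_s^*=x_{s^{-1}}$. Words with different sequences of letters are declared orthogonal, and words with the same letters have inner product $\prod_i\langle f_i,f_i'\rangle$. Let $\cA$ be the quotient $*$-algebra of $\cW$ in which the $x_s$ are unitary and all triangles equal $1$.

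The \emph{link} of $X$ is a bipartite graph whose vertices are the letters. The triangle above contributes three \emph{arcs} $r^{-1}\to s$, $s^{-1}\to t$, $t^{-1}\to r$, with labels $f,g,h$. An arc traversed backwards has the adjoint label, and the label of a path is the product of the labels of its arcs. A path is \emph{reduced} if it does not backtrack. All presentations are required to satisfy the following girth condition.
\begin{equation}\tag{G}\label{eq: G}
\text{The label of a reduced closed path of length $2$ or $4$ has trace zero.}
\end{equation}
Equivalently, distinct reduced paths with the same endpoints and total length at most $4$ have orthogonal labels. We call $X$ \emph{complete} if, for any two vertices of the same sign, the labels of the reduced paths of length $0$ or $2$ between them span $N_X$. In that case every vertex lies on a reduced closed path, so it has degree at least two.

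A subword $x_sfx_t$ is a \emph{junction}. It has \emph{angle} $k$ if $f$ is the label of a reduced path of length $k$ from $s^{-1}$ to $t$. Junctions of angle $0$ are \emph{spurs}, and those of angle $1$ are \emph{corners}. If $X$ is complete, then:
\begin{itemize}
\item[(J1)] for $s,t$ of opposite signs, the junctions of angles $0$ and $2$ form an orthonormal linear basis of $x_sN_Xx_t$;
\item[(J2)] for $s,t$ of the same sign, the corners are orthonormal, and $x_sN_Xx_t$ is the orthogonal sum of their span and the span of the junctions of angle $3$.
\end{itemize}
For the spanning statement in (J2), take any arc out of $s^{-1}$ and apply completeness from its endpoint.

A \emph{diagram} is a triangulated disc whose edges carry letters and whose faces are copies of triangles of $X$. Two faces with a common edge are \emph{mirror images} if that edge is the same side of the same triangle in both. The fan of faces between two edges at a vertex gives a path in the link. We only use diagrams in which the full fan at each interior vertex has label $1$. An edge path then determines a word, whose labels are read from the fans. Two edge paths with the same endpoints give equal elements of $\cA$, once the labels of the fans between them at the two ends are inserted. These end labels will be understood.

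In particular, pushing a corner $ABD$ across its triangle replaces it by the edge $AD$. A junction $ABD$ of angle $2$ bounds a rhombus made of two triangles $ABB'$ and $B'BD$. Its \emph{flip} is $AB'D$, which again has angle $2$ and has the two signs in the opposite order.

A \emph{trapezoid} is a diagram without mirror images whose faces are
\[B_{i-1}V_iB_i\quad(1\leq i\leq r+1),\qquad V_iB_iV_{i+1}\quad(1\leq i\leq r),\]
for some $r\geq0$. Its \emph{base} is the path $B_0\cdots B_{r+1}$, whose angles are all $3$. Its \emph{top} is the path $B_0V_1\cdots V_{r+1}B_{r+1}$, of type $+\,-^r\,+$ or $-\,+^r\,-$. The top is a corner if $r=0$, and has angles $2,3,\dots,3,2$ otherwise.

An \emph{obstacle} is a spur or the top of a trapezoid. An element of $\cW_\varepsilon$ is \emph{taut} if it is orthogonal to every word containing an obstacle. Let $\cT_\varepsilon$ be the space of taut elements. A \emph{normal word} is a word of positive length and of type $+^m-^n$ or $-^n+^m$, with labels in $U$, whose junctions all have angle $2$ or $3$. In these two types the only obstacles are spurs and corners. So if $X$ is complete, $\cT_\varepsilon$ is spanned by normal words for these types.

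\begin{theorem}\label{thm: trace}
Let $X$ be complete. There is a decomposition $\cA=\bigoplus_{m,n\geq0}\cA_{m,n}$, with $\cA_{0,0}=N_X$, such that the quotient map $\cT_\varepsilon\to\cA_{m,n}$ is a bijection for every type $\varepsilon$ of shape $(m,n)$. Extend $\tau$ by zero on the summands other than $N_X$. Then $\tau$ is a positive trace, the summands are orthogonal, and these bijections are isometric.

The GNS construction gives a tracial von Neumann algebra $M_X\supset N$. For $(m,n)\neq(0,0)$, the closure $\cH_{m,n}$ of $\cA_{m,n}$ in $L^2(M_X)$ is a multiple of the $N$-bimodule $L^2(N)\otimes L^2(N)$, and taut words of positive length with unitary labels are coarse.
\end{theorem}

\subsection{The trace}

\begin{proof}[Proof of Theorem \ref{thm: trace}]
\textbf{Step 1}: flips preserve taut elements.

Fix a junction at which the type $\varepsilon$ changes sign, and let $\varepsilon'$ be obtained by exchanging the two signs. By (J1), we can define $\Phi:\cW_\varepsilon\to\cW_{\varepsilon'}$ to flip this junction when it has angle $2$, and to be zero on spurs. A flip multiplies the two neighbouring labels by unitaries. Hence $\Phi$ is isometric on the orthogonal complement of the spurs, and its adjoint is the reverse flip.

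We check that $\Phi$ sends a word containing an obstacle into the span of such words. By (J1), we may assume that the flipped junction has angle $2$. If it shares no letter with the obstacle, the obstacle survives. If it is the first junction of a top, the flip leaves the shorter top $B_1V_2\cdots B_{r+1}$.

Suppose it is a junction $AB_0V_1$, where $B_0V_1$ is the first letter of the obstacle, and let $AA'V_1$ be its flip. If the obstacle is the spur $B_0V_1B_0$, we obtain the corner $A'V_1B_0$. Now let the obstacle be a top. If the faces $A'B_0V_1$ and $B_0V_1B_1$ are not mirror images, we obtain the top of a trapezoid with two more faces. If they are, identify them, so that $A'=B_1$. We obtain the corner $B_1V_1V_2$ when $r\geq1$, and a spur when $r=0$. The cases at the other end of the obstacle are symmetric.

Taking adjoints, we see that $\Phi$ maps $\cT_\varepsilon$ isometrically onto $\cT_{\varepsilon'}$. It does not change images in $\cA$.

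\textbf{Step 2}: the spaces $\cT_{+^m-^n}$ map isomorphically onto complementary summands of $\cA$.

We use the argument of the diamond lemma \cite{bergman}. Consider three reductions: delete a spur, push a corner across its triangle, or flip a junction of angle $2$ and type $-+$. Each reduction shortens the word, or keeps its length and lowers the number of inversions of its type. By (J1) and (J2), $\cW$ has a basis of words in which every junction has angle $0$, $1$, $2$ or $3$. The basis words admitting no reduction span $\bigoplus\cT_{+^m-^n}$.

Define a linear projection $\rho$ onto this sum inductively, by $\rho(w)=\rho(w')$ when the basis word $w$ reduces to $w'$. We must check that the choice of reduction does not matter, assuming that $\rho$ is invariant under reductions of smaller words. Reductions with no common letter commute. It remains to consider a path $ABDF$ which is reducible at both $B$ and $D$. Up to taking adjoints, there are five cases.
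\begin{itemize}
\item Two spurs. Both reductions give $AB$.
\item A corner and a spur, in either order. If the corner is pushed first, the result is another corner of the same triangle. Pushing that corner gives the word obtained by deleting the spur.
\item Two corners. If their faces are mirror images along $BD$, then $F=A$, and both reductions leave a spur whose deletion gives the same label. Otherwise the faces form a rhombus, and the two results $ADF$ and $ABF$ are flips of each other.
\item A spur $ABA$ followed by a junction $BAF$ of angle $2$. The flip gives $ABA'F$. Pushing two corners gives $AA'F$ and then $AF$.
\item A junction $ABD$ of angle $2$ followed by a corner $BDF$. The two reductions give $AB'DF$ and $ABF$. If the faces $B'BD$ and $BDF$ are mirror images, then $F=B'$ and both reduce to $AB'$. Otherwise $AB'DF$ flips to $AB'BF$, which reduces to $ABF$.
\end{itemize}
In each case the computation takes place in one diagram without interior vertices, so the labels agree too. Thus $\rho$ is well defined. It vanishes on the ideal of relations, and $w-\rho(w)$ lies in that ideal.

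Let $\cA_{m,n}$ be the image of $\cT_{+^m-^n}$, and transport the inner product to $\cA$. By Step 1, each $\cT_\varepsilon$ of shape $(m,n)$ maps isometrically onto $\cA_{m,n}$.

\textbf{Step 3}: left multiplication by $x_s$ is isometric.

Let $s$ be positive, and represent $\xi\in\cA_{m,n}$ in $\cT_{-^n+^m}$. The only obstacles that can meet $x_s\xi$ are prefixes: the spur $x_sx_{s^{-1}}$, and tops of type $+\,-^n\,+$ starting with $s$. These prefixes are orthonormal. Indeed, at the first junction where two tops differ, their paths in the link have length at most two after a common first arc is removed, so \eqref{eq: G} applies. Using (J1) and (J2) one junction at a time, we also see that only finitely many prefixes meet a given element.

Tautness in type $-^n+^m$ is a separate condition on each junction, and every junction of a prefix other than its first satisfies that condition. Hence the orthogonal projection onto the words with a given prefix preserves $x_s\cT_{-^n+^m}$. We obtain an orthogonal decomposition
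\[\cA_{m,n}=\cA_{m,n}^{s,1}\oplus\cA_{m,n}^{s,2}\oplus\cA_{m,n}^{s,3},\]
according to whether $x_s\xi$ is taut, is a sum of words starting with tops, or starts with the spur. Multiplication by $x_s$ maps the first summand isometrically into $\cA_{m+1,n}$, and the third isometrically into $\cA_{m,n-1}$.

For $\xi$ in the second summand, write
\[x_s\xi=\sum_Z\operatorname{top}(Z)\,\eta_Z=\sum_Z\operatorname{base}(Z)\,\eta_Z\quad\text{in }\cA,\]
where $Z$ runs over trapezoids. If $t$ is the last letter of the top of $Z$, then $x_t\eta_Z$ is taut of type $+^m$. The base ends with the label of an arc into $t^{-1}$. So a spur component between the base and $\eta_Z$ would be a corner component between $x_t$ and $\eta_Z$, and there is none. Thus the right hand side is taut of type $-^{n+1}+^{m-1}$.

The terms for different $Z$ are orthogonal. If the first faces differ, apply \eqref{eq: G} to the initial labels of the bases, which come from distinct arcs out of $s$. Otherwise apply it at the first junction where the bases differ. Hence $x_s$ maps the second summand isometrically into $\cA_{m-1,n+1}$.

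The same argument applies to $s^{-1}$, with the signs exchanged. The three changes of shape for $s^{-1}$ are $(0,1)$, $(1,-1)$, $(-1,0)$, and those for $s$ are $(1,0)$, $(-1,1)$, $(0,-1)$. Since $x_{s^{-1}}x_s=1$, it follows that $x_s$ maps each summand with index $(s,i)$ into one with index $(s^{-1},4-i)$. So different summands have orthogonal images, and $x_s$ is an isometric bijection of $\cA$.

\textbf{Step 4}: conclusion.

By Step 3, left multiplication is a $*$-representation of $\cA$ by bounded operators, and $\tau(b)=\langle b1,1\rangle$. Therefore $\tau(b^*b)=\|b\|^2$. The involution preserves taut elements and their norms, so $\tau$ is a trace. Finally, tautness puts no condition on the two outer labels, on which $N$ acts. This gives the statements about bimodules.
\end{proof}

\subsection{Completions}
The next construction is modelled on Hall's free completion of a partial projective plane \cite{hall}. Let $u,v$ be letters of the same sign and let $h\in\cU(N)$. To \emph{add a rhombus} is to adjoin $h$ to $U$, and to add three new letters $d,d',d''$ of suitable signs and the triangles
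\[x_{u^{-1}}h\,x_dx_{d'},\qquad x_{d^{-1}}x_vx_{d''}.\]
We call $d$ the diagonal and $d',d''$ the outer edges. The link acquires a path $u\to d\to v$ with label $h$. The other new arcs lie on no cycle.

\begin{lemma}\label{lem: completion}
Every finite presentation is contained in a complete one, obtained by adding a sequence of rhombi.
\end{lemma}
\begin{proof}
Fix $u,v$ of the same sign and $f=f^*\in N_X$. Let $V$ be the span of the labels of the reduced paths of length $0$ or $2$ from $u$ to $v$. Suppose the component $z$ of $f$ orthogonal to $V$ is nonzero.

If $u=v$, then $V=V^*$ and $z=z^*$. Apply Lemma \ref{lem: unitaries} and add a rhombus for each $h_j$; the reversed paths have labels $h_j^*$. If $u\neq v$, write $z=w|z|$ with $w$ unitary, apply the lemma to $|z|$ and $w^*V$, and add a rhombus for each $wh_j$ and each $wh_j^*$.

A new cycle of length at most four is made of paths of length two between $u$ and $v$, so \eqref{eq: G} is preserved. Now $f$ lies in the required span. Repeat countably many times, so that every pair $u,v$ and the real and imaginary parts of every element of the growing group $U$ are eventually treated.
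\end{proof}

We call such a presentation a \emph{free completion}.

Say that $X$ \emph{resolves} $b\in\cW$ if the relations of $X$ imply $b=f+\sum b_{m,n}$, where $f\in N_X$, and where each $b_{m,n}$ equals a combination of normal words of $X$ of type $+^m-^n$, and also one of type $-^n+^m$. In a complete presentation, every element is resolved by some finite subpresentation. Normal words remain normal when a presentation is enlarged. So Theorem \ref{thm: trace} gives the following.

\begin{lemma}\label{lem: persistence}
If $X$ resolves $b$ and $b'$, then the shapes occurring in $b$ and the numbers $\langle nbn',b'\rangle$, for $n,n'\in N$, are the same in all complete presentations containing $X$.
\end{lemma}

\subsection{Attaching a large triangle}

\begin{proposition}\label{prop: attach}
Let $X$ be finite, and let $\alpha_1,\alpha_2,\alpha_3$ be normal words of type $+^\ell$. Let $\cY$ be a finite set of words, $F\subset N$ a finite set, and $\epsilon>0$. There are a complete presentation containing $X$ and unitaries $a_1,a_2,a_3\in C$ in its group of labels such that \eqref{eq: relation} holds, together with the following.
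\begin{enumerate}
\item For $y_1,y_2,y_3\in\cY$,
\[\big|\tau(y_1a_1y_2a_2y_3a_3)-\Tr\big(y_1[\alpha_1]\,y_2[\alpha_2]\,y_3[\alpha_3]\big)\big|<\epsilon.\]
\item Let $\gamma,\gamma'\in\cY$ be normal words of types $-^n+^m$ and $+^{m'}-^{n'}$. If $\gamma$ and $\alpha_1$ have different last letters, or $\gamma'$ and $\alpha_2$ have different first letters, then $\gamma a_1\gamma'$ is a coarse vector in $\cA_{m+m',n+n'}$. If $m=m'=\ell$, $\gamma$ ends with $\alpha_1$ and $\gamma'$ starts with $\alpha_2$, then it is a coarse vector in $\cA_{0,\ell+n+n'}$.
\item For $f,f'\in F$, we have $\tau(a_1f)=0$ and $|\tau(a_1^*fa_1f')-\tau(E_C(f)E_C(f'))|<\epsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1}: choosing the unitaries.

By Lemma \ref{lem: completion}, we may enlarge $X$ so that it resolves $\cY$. Consider the labels in the triangles of $X$, in the $\alpha_i$, in $\cY$ and in the expressions resolving $\cY$. Call an element of $N$ \emph{old} if it is a product of at most twenty of these labels and their adjoints. Apply Lemma \ref{lem: generic} to $F$ and the old elements, with $K=100$ and a sufficiently small tolerance, and put
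\[a_1=a,\qquad a_2=a^{10},\qquad a_3=a^{100}.\]
Then (3) holds, and we have the following rule.
\begin{itemize}
\item[(R)] A product of at most four factors $a_i^{\pm1}$, separated by old elements, has trace zero unless each $a_i$ has exponent sum zero.
\end{itemize}

\textbf{Step 2}: the new presentation.

Let $\Delta$ be an equilateral triangle of side $\ell$, cut into $\ell^2$ unit triangles. Orient its boundary cyclically, and orient each interior edge like the side parallel to it. Every face is then a directed cycle. Write $\alpha_1a_1\alpha_2a_2\alpha_3a_3$ along the boundary, and put a different new generator on each interior edge.

The three corners of $\Delta$ get the labels of the corresponding junctions of the boundary word. Their arcs are the \emph{tips}; the $i$th tip has a label $ga_ig'$ with $g,g'$ old. At each other boundary vertex, label the fan of three faces by $g,1,1$, where $g$ is the label of the boundary word there. Its path in the link is a \emph{side path}. All arcs at interior vertices get the label $1$. Let $Y$ be $X$ together with the faces of $\Delta$, with $a$ adjoined to $U$. Then \eqref{eq: relation} holds.

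We check \eqref{eq: G}. The new vertices of the link have degree two, and lie inside side paths or on hexagonal components. A cycle of length at most four through a new vertex consists of a side path and one more arc. The side path has the same label and endpoints as a reduced path of length three in $X$, since $\alpha_i$ is normal. So the trace vanishes, by \eqref{eq: G} for $X$ if the extra arc belongs to $X$, and by (R) if it is a tip. Any other new cycle of length at most four contains a tip and cannot traverse it in both directions. So (R) applies again.

From now on we work in a free completion of $Y$.

\textbf{Step 3}: folding $y_1a_1y_2$.

Let $y_1,y_2$ be normal words of $X$ with old labels, of types $-^n+^m$ and $+^{m'}-^{n'}$. We also allow words of length zero. Number the rows of $\Delta$ from $1$ to $\ell$, starting at the first tip. Each row is a trapezoid. For $1\leq r\leq\ell$, let $\alpha_1^{(r)}$ be the final part of $\alpha_1$ starting with its $r$th last letter, and let $\alpha_2^{(r)}$ be the initial part of $\alpha_2$ ending with its $r$th letter. Then $\alpha_1^{(r)}a_1\alpha_2^{(r)}$ equals in $\cA$ the base $S_r$ of row $r$. This is a normal word of type $-^r$, and its letters are new if $r<\ell$.

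Put $W_0=y_1a_1y_2$. If $y_1=u\alpha_1^{(r)}$ and $y_2=\alpha_2^{(r)}v$ as words, call the pair \emph{$r$-matched} and put $W_r=uS_rv$. All pairs are $0$-matched. The following claim is proved in the appendix.

\textbf{Claim}: $W_r$ is orthogonal to every word containing an obstacle, except possibly when $r<\ell$ and the obstacle is the top of row $r+1$, placed on $S_r$ and its two neighbouring letters (for $r=0$, on the junction containing $a_1$).

The cases $r=0$ and $r=\ell$ give (2). In general, if the letters of $W_r$ do not fit this top, then $W_r$ is taut. If they do, let $c_r$ be the inner product of that subword with the top. Change one label of $y_1$ and one of $y_2$ to obtain an $(r+1)$-matched pair $y_1',y_2'$, again of normal words. By the Claim, $W_r(y_1,y_2)-c_rW_r(y_1',y_2')$ is taut. Moreover, $W_r(y_1',y_2')=W_{r+1}(y_1',y_2')$ in $\cA$. Iterating, we write $y_1a_1y_2$ as a sum of taut elements, one for each depth $r$ that is reached.

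\textbf{Step 4}: proof of (1).

Let $y_3$ be a homogeneous component of an element of $\cY$. We pair the taut elements from Step 3 with $a_3^*y_3^*a_2^*$. Any type of a given shape can be reached from one of the two normal types by flips which leave the first label and letter unchanged. So, in any type of positive length, $a_3^*y_3^*a_2^*$ is a combination of words starting with $a_3^*fx_s$, where $f$ is old and $s$ is a letter of $X$.

If $r=0$, or if $u$ has positive length, then the first label of $W_r$ is orthogonal to $a_3^*f$ by (R). If $0<r<\ell$ and $u$ has length zero, then $W_r$ starts with a new letter. The same arguments apply at the right end, and terms of length zero contribute nothing by (R). Thus the only contribution comes from $r=\ell$, with $u$ and $v$ of length zero.

Consequently $\tau(y_1a_1y_2a_2y_3a_3)=0$ unless all three $y_i$ have shape $(\ell,0)$. In that case we may take them to be normal words. Write $y_i=n_i\hat y_in_i'$, where $\hat y_i$ has the same outer labels as $\alpha_i$. The term of depth $\ell$ is
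\[\langle\hat y_1,\alpha_1\rangle\langle\hat y_2,\alpha_2\rangle\,\tau(a_1^*n_1'a_1n_2)\;n_1a_3^*\alpha_3^*a_2^*n_2'.\]
With indices modulo $3$, this gives
\[\tau(y_1a_1y_2a_2y_3a_3)=\prod_{i=1}^3\langle\hat y_i,\alpha_i\rangle\,\tau(a_i^*n_i'a_in_{i+1}).\]
On the other hand, $y_i[\alpha_i]=\langle\hat y_i,\alpha_i\rangle\,E_C(n_i)\otimes E_C(n_i')$, and $y[\alpha_i]=0$ for $y$ of any other shape. So (1) follows from Lemma \ref{lem: generic}(2) and multilinearity.
\end{proof}

\section{Complete description of intermediate von Neumann subalgebras}\label{section: main}

We can now state the main theorem.

\begin{theorem}\label{thm: main}
Let $N$ be a diffuse separable tracial von Neumann algebra and $C\subset N$ a masa. There is a II$_1$ factor $M\supset N$ with property (T) such that $L^2(M)\ominus L^2(N)$ is a nonzero multiple of $L^2(N)\otimes L^2(N)$, and every von Neumann algebra $P$ with $C\subset P\subset M$ has the form
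\[P=P_0\oplus\bigoplus_{j\geq1}p_jMp_j.\]
Here $p_0,p_1,\ldots$ are projections in $C$, possibly zero, with sum $1$, and $Cp_0\subset P_0\subset p_0Np_0$.
\end{theorem}

\begin{corollary}\label{cor: maximal}
Every separable II$_1$ factor $N$ is a maximal von Neumann subalgebra of infinite index in a property (T) factor $M$. Given an irreducible subfactor $Q\subset N$, one can choose $M$ so that every proper von Neumann subalgebra of $M$ containing $Q$ is contained in $N$.
\end{corollary}
\begin{proof}
By \cite{popa_kadison}, $Q$ contains a masa $C$ of $N$. Apply Theorem \ref{thm: main}. If $P\supset Q$, the projections $p_j\in C$ commute with $Q$, so one of them is $1$. The index is infinite because $L^2(N)\otimes L^2(N)$ has infinite dimension over $N$.
\end{proof}

\begin{corollary}\label{cor: haagerup}
A separable tracial von Neumann algebra is maximal Haagerup in some property (T) II$_1$ factor if and only if it is diffuse and has the Haagerup property.
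\end{corollary}
\begin{proof}
Let $N$ be diffuse with the Haagerup property, and take $M$ from Theorem \ref{thm: main}. Any $P\supsetneq N$ has a nonzero summand $p_jMp_j$, so it fails the Haagerup property by Subsection \ref{subsection: T}. Conversely, suppose a Haagerup subalgebra of a II$_1$ factor has a summand $M_k(\C)$. This summand can be enlarged to $M_k(\C)\otimes A$ with $A$ diffuse abelian, so the subalgebra is not maximal Haagerup.
\end{proof}

\subsection{The ambient factor}

We start from a classical triangle presentation \cite{cmsz}. Identify $\mathbb F_{16^3}^\times/\mathbb F_{16}^\times$ with $\Z/273\Z$, and let $D$ be Singer's difference set, formed by the classes of trace zero. Then $|D|=17$, $16D=D$ and $0\notin D$. Take generators $i\in\Z/273\Z$ and the cyclic words
\[x_i\,x_{i+d}\,x_{i+17d}\qquad(d\in D),\]
each counted once. The link joins $i^{-1}$ to $j$ exactly when $j-i\in D$. It is the incidence graph of the projective plane of order $16$, which has girth six. So \eqref{eq: G} holds for any choice of labels. Let $X_0$ be the presentation in which one label of one triangle is a unitary $u$ generating $C$, and all other labels are $1$. Its group is any countable group of unitaries containing $u$ and generating $N$.

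\begin{proposition}\label{prop: limit}
There is a complete presentation $X\supset X_0$ with the following property. For all normal words $\alpha_1,\alpha_2,\alpha_3$ of the same type $+^\ell$, there is a sequence of triples $(a_1,a_2,a_3)$ of unitaries in $C\cap U$ satisfying \eqref{eq: relation}, along which:
\begin{enumerate}
\item $\tau(y_1a_1y_2a_2y_3a_3)\to\Tr(y_1[\alpha_1]\,y_2[\alpha_2]\,y_3[\alpha_3])$ for all $y_i\in M_X$;
\item for any fixed normal words $\gamma,\gamma'$, Proposition \ref{prop: attach}(2) holds eventually;
\item $\tau(a_1^*za_1z')\to\tau(E_C(z)E_C(z'))$ for all $z,z'\in M_X$.
\end{enumerate}
\end{proposition}
\begin{proof}
We build an increasing sequence of finite presentations by performing two kinds of tasks. The first is to put a given element of $U$ in the span of the paths of length $0$ or $2$ between two given vertices of the same sign, as in Lemma \ref{lem: completion}. The second is to apply Proposition \ref{prop: attach} to a given triple, and then pass to a finite subpresentation which contains the previous one, implies \eqref{eq: relation}, and resolves all the elements appearing in the conclusions. By Lemma \ref{lem: persistence}, these conclusions persist in every complete extension.

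Only countably many tasks arise, so we can perform each infinitely often. Meanwhile we let $\epsilon\to0$, let $F$ exhaust the final group $U$, and let $\cY$ exhaust the words with labels in $U$. The union $X$ is complete and satisfies (2).

Statement (1) holds for $y_i\in\cA$. It extends to $M_X$ by Kaplansky's density theorem, since both sides are uniformly $\|\cdot\|_2$-continuous on bounded sets. Likewise (3) holds for $z,z'\in N$, and $a_1\to0$ weakly. If $z\perp N$, then $z$ lies in a multiple of $L^2(N)\otimes L^2(N)$, so $a_1^*za_1\to0$ weakly. This proves (3).
\end{proof}

Fix such an $X$. Give words of shape $(m,n)$ the degree $m-n\in\Z/3\Z$. The relations are homogeneous, so this grades $M_X$. Let $M$ be the subalgebra of degree zero. Thus
\[L^2(M)=L^2(N)\oplus\bigoplus_{(m,n)\neq(0,0),\ 3\mid m-n}\cH_{m,n}.\]

\begin{lemma}\label{lem: M}
$M$ is a II$_1$ factor with property (T), and $C$ is a masa of $M$. It is generated by the elements $\xi^*\eta$ with $\xi,\eta\in\cA_{1,0}$.
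\end{lemma}
\begin{proof}
As $C$ is diffuse, $L^2(N)\otimes L^2(N)$ has no nonzero $C$-central vectors. Hence $C'\cap M=C$. An element $c\in C$ commuting with a coarse vector satisfies $c\otimes1=1\otimes c$, so $M$ is a factor.

Let $\Lambda\subset\cU(M_X)$ be generated by the $x_i$, $i\in\Z/273\Z$. It is a quotient of the group presented by the triangles of $X_0$ other than the one containing $u$. The incidence graph is $17$-regular, and its combinatorial Laplacian has least positive eigenvalue $17-4=13$. Removing a triangle deletes three disjoint arcs, which changes the Laplacian by an operator of norm $2$. The remaining graph is therefore connected, with normalized spectral gap at least $11/17>1/2$. So $\Lambda$ has property (T).

We have $u\in\Lambda$, so $C\subset\Lambda''$. Relation \eqref{eq: relation} with $\alpha_1=\alpha_2=x_0$ and $\alpha_3=gx_e$ shows that $gx_e\in\Lambda''$ for all $g\in U$ and $e\in E$. Hence $\Lambda''=M_X$. The elements of degree zero form a subgroup of index three in $\Lambda$ which generates $M$. So $M$ has property (T).

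Let $M_1$ be generated by the elements $\xi^*\eta$. It contains $N$, and by (J1) and flips it contains all $x_efx_{e'}^*$. It follows that $x_0$ normalizes $M_1$ and that $x_e\in M_1x_0$ for all $e\in E$. Any triangle now gives $x_0^3\in M_1$. Thus all words of degree zero lie in $M_1$.
\end{proof}

\subsection{Subalgebras containing the masa}

\begin{proof}[Proof of Theorem \ref{thm: main}]
It remains to describe $P$. In Steps 1--3 we assume $P\not\subset N$, and find a nonzero projection $p\in C$ with $pMp\subset P$.

\textbf{Step 1}: supports.

For $\lambda\neq(0,0)$, the left and right actions of $C$ make $\cH_\lambda$ a module over $L^\infty(T^2)$. Let $\Sigma_\lambda\subset T^2$ be the smallest set, modulo null sets, which supports the $\cH_\lambda$-components of all elements of $P$. If $y\in P$ and $\xi\in\cH_\lambda$ is coarse, then $y[\xi]$ vanishes off $\Sigma_\lambda$. Conversely, $\Sigma_\lambda$ is a countable union of supports of kernels $y[\gamma]$, with $y\in P$ and $\gamma$ normal of either prescribed type. Since $P=P^*$, the set $\Sigma_{n,m}$ is the transpose of $\Sigma_{m,n}$.

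Write $(s,t)\in\Sigma\circ\Sigma'$ if the set of $r$ with $(s,r)\in\Sigma$ and $(r,t)\in\Sigma'$ has positive measure. We claim that
\begin{equation}\label{eq: supports}
\Sigma_\lambda\circ\Sigma_{\lambda'}\subset\Sigma_{\lambda+\lambda'},\qquad\Sigma_{k,k}\circ\Sigma_{k,k}\subset\Sigma_{0,3k}.
\end{equation}
Let $\gamma,\gamma'$ be normal words of the given shapes, of types $-^n+^m$ and $+^{m'}-^{n'}$. For the first inclusion, apply Proposition \ref{prop: limit} with all $\alpha_i=x_e$, where $e$ is not the last letter of $\gamma$. For the second, let $\alpha_1$ and $\alpha_2$ be the positive parts of $\gamma$ and $\gamma'$, and let $\alpha_3=\alpha_1$. In both cases, $\gamma a_1\gamma'$ is eventually a coarse vector of the shape $\nu$ on the right hand side. For $y,y'\in P$ and $c,c'\in C$, Proposition \ref{prop: limit}(3) gives
\begin{align*}
\langle ya_1y',\,c\gamma a_1\gamma'c'\rangle&=\tau\big(a_1^*(\gamma^*c^*y)\,a_1\,(y'c'^*\gamma'^*)\big)\\
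&\longrightarrow\tau\big(E_C(\gamma^*c^*y)\,E_C(y'c'^*\gamma'^*)\big)=\langle y[\gamma]\,y'[\gamma'],\,c\otimes c'\rangle.
\end{align*}
The kernels $(ya_1y')[\gamma a_1\gamma']$ are bounded in $L^2(T^2)$ and vanish off $\Sigma_\nu$. So their weak limit $y[\gamma]\,y'[\gamma']$ vanishes off $\Sigma_\nu$. Replacing $y$ by $yc$, for $c$ in a countable dense subset of the unit ball of $C$, we see that $y[\gamma](s,r)\,y'[\gamma'](r,t)=0$ for almost all $r$ and almost all $(s,t)\notin\Sigma_\nu$. This proves \eqref{eq: supports}.

\textbf{Step 2}: $P$ contains corners of positive words.

Some $\Sigma_{m,n}$ has positive measure, since $P\not\subset N$. The measure algebra of $T$ is separable. So there are sets $I,B\subset T$ of positive measure such that, for $s\in I$, the section of $\Sigma_{m,n}$ over $s$ covers more than half of $B$. Then
\[I\times I\subset\Sigma_{m,n}\circ\Sigma_{n,m}\subset\Sigma_{k,k},\qquad k=m+n.\]
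Put $\ell=3k$ and $p=1_I$. By \eqref{eq: supports}, $I\times I$ is contained in $\Sigma_{0,\ell}$, hence in $\Sigma_{\ell,0}$, and hence in $\Sigma_{2\ell,0}$.

Let $\alpha_1,\alpha_2,\alpha_3$ be normal words of type $+^\ell$, let $y_1,y_2\in P$, and let $w\in M$ be orthogonal to $P$. Then $\tau(y_1a_1y_2a_2wa_3)=0$ for all $a_i\in C$. Apply Proposition \ref{prop: limit}(1), after multiplying $y_1,y_2,w$ by arbitrary elements of $C$. We obtain
\[y_1[\alpha_1](s,r)\;y_2[\alpha_2](r,t)\;w[\alpha_3](t,s)=0\quad\text{for almost all }(s,r,t).\]
Countably many choices of $y_1,y_2,\alpha_1,\alpha_2$ make the first two factors nonzero on almost all of $I^3$. Thus $w[\alpha_3]$ vanishes on $I\times I$, so $w\perp p\alpha_3p$. As $w$ was arbitrary, $p\alpha_3p\in P$. The same argument applies to $2\ell$, and we conclude that
\begin{equation}\label{eq: positive words}
p\,\cA_{\ell,0}\,p\subset P,\qquad p\,\cA_{2\ell,0}\,p\subset P.
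\end{equation}

\textbf{Step 3}: $pMp\subset P$.

Choose normal words $\omega$ and $\omega'$ of types $+^{\ell-1}$ and $+^\ell$. Choose a generator $e$ different from the last letter of $\omega$ and the first letter of $\omega'$. Let $(b_j)$ be the sequence of unitaries $a_1$ associated with the triple $(x_e,x_e,x_e)$, and put $v_j=b_j\omega'$. Since $\omega$ and $\omega'$ are coarse, $E_C(\omega^*p\omega)=E_C(\omega'p\omega'^*)=\tau(p)$. By Proposition \ref{prop: limit}(3),
\[b_j^*\omega^*p\,\omega b_j\to\tau(p),\qquad v_jpv_j^*\to\tau(p)\qquad\text{weakly}.\]

Let $\xi,\eta\in\cA_{\ell+1,0}$. For large $j$, the elements $\omega b_j\xi$ and $\omega b_j\eta$ lie in $\cA_{2\ell,0}$. By \eqref{eq: positive words}, $P$ contains
\[(p\,\omega b_j\xi p)^*(p\,\omega b_j\eta p)\longrightarrow\tau(p)\,p\xi^*\eta p.\]
Hence $p\xi^*\eta p\in P$.

Now let $z_i=\xi_i^*\eta_i$ with $\xi_i,\eta_i\in\cA_{1,0}$, for $1\leq i\leq n$. For large $j$, the elements $\xi_iv_j$ and $\eta_iv_j$ lie in $\cA_{\ell+1,0}$. So, for all large $j_0,\dots,j_n$,
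\[(pv_{j_0}p)\,(pv_{j_0}^*z_1v_{j_1}p)\cdots(pv_{j_{n-1}}^*z_nv_{j_n}p)\,(pv_{j_n}^*p)\in P.\]
Letting the indices tend to infinity one at a time, we get $pz_1\cdots z_np\in P$. By Lemma \ref{lem: M}, $pMp\subset P$.

\textbf{Step 4}: the direct sum decomposition.

Let $P\supset C$ be arbitrary. Suppose $0\neq p\in C$ is a projection with $pMp\subset P$. Its central support $z$ in $P$ belongs to $C'\cap M=C$. Writing $z=\sum_iw_iw_i^*$ with partial isometries $w_i\in Pp$, we see that $Pz=zMz$. So $z$ is a minimal central projection of $P$. Let $p_1,p_2,\ldots$ be the distinct projections arising in this way, and put $p_0=1-\sum_{j\geq1}p_j$.

If $Pp_0\not\subset N$, apply Steps 1--3 to $Pp_0\oplus C(1-p_0)$. This algebra then contains a nonzero corner $pMp$ with $p\in C$. Necessarily $p\leq p_0$, as $M$ has no abelian corner. This contradicts the definition of $p_0$. Hence $P_0=Pp_0\subset p_0Np_0$.
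\end{proof}

\appendix
\section{The folding step in the proof of Proposition \ref{prop: attach}}

We prove the Claim from Step 3 of that proof, with the same notation. Suppose a subword of $W_r$ is not orthogonal to an obstacle. Then the letters agree, and at each junction the label of $W_r$ is not orthogonal to the label of the obstacle's path in the link. We call the edges $V_iV_{i+1}$ of a trapezoid its \emph{middle letters}.

\textbf{Step 1}: all faces of the obstacle belong to $Y$.

Otherwise, take a face from the last added rhombus that occurs in the trapezoid. Its outer edge is not on the top. It is not an interior edge either, since the adjacent face would be a mirror image. So it lies on the base, and the diagonal is an interior edge. The face across the diagonal is the other triangle of the rhombus, which for the same reason has an edge on the base. But adjacent faces of a trapezoid cannot both have an edge on the base.

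\textbf{Step 2}: two observations.

(a) A reduced path of length at most three cannot traverse a tip in both directions. So by (R), the path at a junction with an old label contains no tip. The path at a junction with label $fa_i^{\pm1}f'$, where $f,f'$ are old, traverses the $i$th tip in the corresponding direction.

(b) Suppose a middle letter belongs to $X$, and that on one side of it all letters of the subword belong to $X$ and all labels are old. Then its face does not belong to $\Delta$. Indeed, suppose it does, and consider the arc of this face at the next junction on that side. It is not a tip, by (a), so it is an end arc of a side path. The path at this junction has both endpoints in $X$, so it is the whole side path. Thus the angle is $3$, and the next letter is again a middle letter whose face belongs to $\Delta$. This cannot continue forever.

\textbf{Step 3}: the case $r=0$.

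As $y_1$ and $y_2$ are taut, the obstacle involves the junction containing $a_1$. By (a), the path there traverses the first tip, from a negative to a positive vertex. So the obstacle is not a spur, and if it is a corner, it is the top of row $1$.

Otherwise it has type $-\,+^j\,-$ with $j\geq1$, because $W_0$ has type $-^n+^{m+m'}-^{n'}$. At the junctions of such a top, the arcs traversed from a negative to a positive vertex belong to the faces of the middle letters. Hence a middle letter next to $a_1$ has its face in $\Delta$. This contradicts (b), applied on the side away from $a_1$.

\textbf{Step 4}: the case $r\geq1$.

The words $u$, $S_r$ and $v$ are taut. So the obstacle involves one of the two junctions between them, and by symmetry we may take the first. Let $t$ be the last letter of $u$, let $e$ be the first letter of $\alpha_1^{(r)}$, and let $s$ be the first letter of $S_r$. Let $\kappa$ be the arc $e\to s$ of the first face of row $r$. Since $y_1$ is normal, the label of our junction is that of a reduced path $\pi\kappa$, where $\pi$ runs from $t^{-1}$ to $e$ in the link of $X$. The length of $\pi$ is $2$ if $t$ is negative, and $3$ if $t$ is positive.

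If $t$ is negative, the junction has angle $3$ and there is no positive letter to its left. No obstacle can involve it.

Let $t$ be positive. By \eqref{eq: G}, the junction is orthogonal to a spur. So the obstacle has there a path of length two from $t^{-1}$ to $s$. This path does not end with $\kappa$, since the label of $\pi$ is orthogonal to that of every arc from $t^{-1}$ to $e$. If $r=\ell$, then $\kappa$ is the third tip traversed backwards. By (a) the path contains $\kappa$, necessarily as its second arc, which is a contradiction.

Hence $r<\ell$, and $s$ is a new vertex of degree two. Our path is then the remaining part of the side path containing $\kappa$, and the face of $t$ is the first face of row $r+1$. By (b), $t$ is not a middle letter, so it is the first letter of the top. The top must end with a positive letter, so its middle letters are exactly those of $S_r$. Each interior edge of $\Delta$ occurs in exactly two triangles of $Y$. Therefore the remaining faces are forced, and the trapezoid is row $r+1$. This proves the Claim.\qed

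\begin{thebibliography}{99}

\bibitem{bs} W. Ballmann and J. \'Swi\k{a}tkowski, \emph{On $L^2$-cohomology and property (T) for automorphism groups of polyhedral cell complexes}, Geom. Funct. Anal. 7 (1997), 615--645.

\bibitem{bergman} G. M. Bergman, \emph{The diamond lemma for ring theory}, Adv. Math. 29 (1978), 178--218.

\bibitem{cmsz} D. I. Cartwright, A. M. Mantero, T. Steger and A. Zappa, \emph{Groups acting simply transitively on the vertices of a building of type $\widetilde A_2$, I}, Geom. Dedicata 47 (1993), 143--166.

\bibitem{cdk} I. Chifan, S. Das and K. Khan, \emph{Some applications of group theoretic Rips constructions to the classification of von Neumann algebras}, arXiv:1911.11729.

\bibitem{cdi} I. Chifan, D. Drimbe and A. Ioana, \emph{Embedding universality for II$_1$ factors with property (T)}, arXiv:2205.07442.

\bibitem{cj} A. Connes and V. Jones, \emph{Property T for von Neumann algebras}, Bull. London Math. Soc. 17 (1985), 57--62.

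\bibitem{dold} A. Dold, \emph{Simple proofs of some Borsuk--Ulam results}, Contemp. Math. 19 (1983), 65--69.

\bibitem{ge} L. Ge, \emph{On ``Problems on von Neumann algebras by R. Kadison, 1967''}, Acta Math. Sin. (Engl. Ser.) 19 (2003), 619--624.

\bibitem{hall} M. Hall, \emph{Projective planes}, Trans. Amer. Math. Soc. 54 (1943), 229--277.

\bibitem{htz} Y. He, Q. Tang and T. Zhang, \emph{The separable case of Kadison's problem on orthonormal bases of unitaries for type II$_1$ factors}, arXiv:2605.15006.

\bibitem{hr} C. R. Hobby and J. R. Rice, \emph{A moment problem in $L_1$ approximation}, Proc. Amer. Math. Soc. 16 (1965), 665--670.

\bibitem{jiang} Y. Jiang, \emph{Maximal Haagerup subalgebras in $L(\Z^2\rtimes SL_2(\Z))$}, arXiv preprint, March 2020.

\bibitem{jiang_max} Y. Jiang, \emph{Maximal von Neumann subalgebras arising from maximal subgroups}, arXiv:1911.10483.

\bibitem{js} Y. Jiang and A. Skalski, \emph{Maximal subgroups and von Neumann subalgebras with the Haagerup property}, arXiv:1903.08190.

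\bibitem{jolissaint} P. Jolissaint, \emph{Haagerup approximation property for finite von Neumann algebras}, J. Operator Theory 48 (2002), 549--571.

\bibitem{olshanskii} A. Yu. Olshanskii, \emph{Geometry of defining relations in groups}, Kluwer, Dordrecht, 1991.

\bibitem{popa_kadison} S. Popa, \emph{On a problem of R. V. Kadison on maximal abelian $*$-subalgebras in factors}, Invent. Math. 65 (1981), 269--281.

\bibitem{popa_injective} S. Popa, \emph{Maximal injective subalgebras in factors associated with free groups}, Adv. Math. 50 (1983), 27--48.

\bibitem{suzuki} Y. Suzuki, \emph{Complete descriptions of intermediate operator algebras by intermediate extensions of dynamical systems}, arXiv:1805.02077.

\bibitem{vv} S. Vaes and M. Valvekens, \emph{Property (T) discrete quantum groups and subfactors with triangle presentations}, arXiv:1804.04006.

\bibitem{zuk} A. \.Zuk, \emph{Property (T) and Kazhdan constants for discrete groups}, Geom. Funct. Anal. 13 (2003), 643--670.

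\end{thebibliography}

\end{document}
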